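# Revealing lottery complexity from choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to recover the complexity of lotteries from preferences alone. A continuous preference is represented by expected utility minus a concave complexity cost if and only if it is immune to ruin by trades and partial disclosures. An explicit formula gives the representation that attributes least to complexity. If mixing lotteries with a common majority outcome is harmless, a distance between outcomes emerges, and the cost agrees with the distance-based index of Principi (2026) up to a sharp factor of two. Our main result characterizes his Complexity-Adjusted Expected Utility model, on any compact metric outcome space, by continuity and two restrictions of the independence axiom. Utility and distance are jointly cardinal, outside one exceptional case that we describe completely and that cannot occur when the outcome space is connected.

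## 1 Introduction

People often value a lottery less when it is harder to evaluate. Recent theories describe this by subtracting a complexity cost from expected utility. They differ on what the cost measures: the number of outcomes (Puri, 2025), the entropy of their probabilities (Mononen, 2026), or the distances between them (Principi, 2026). In the last theory, a metric $d$ records how dissimilar outcomes appear, and the complexity of a lottery $p$ is

$$C_d(p)=\min_{x\in X}\int d(x,y)\,\mathrm dp(y).$$

The associated choice model, Complexity-Adjusted Expected Utility (CAEU), ranks lotteries by $\mathbb E_p[u]-\lambda C_d(p)$.

Principi derives $C_d$ from a ranking of lotteries by complexity. He does not axiomatize CAEU or identify its parameters. Yet an analyst who observes choices sees only the net effect of value and complexity. Can the two be told apart? And what, in behavior, says that complexity is a distance?

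The first question is not trivial. Consider a risk-neutral decision maker with prizes in $[0,1]$. Her preference is represented by the mean, and hence also by

$$(\mathbb E_p[y])^2=\mathbb E_p[y^2]-\operatorname{Var}_p(y).$$

She can therefore be described as a risk lover who pays a complexity cost equal to the variance. Separating complexity from risk attitude requires a cardinal scale, while preferences are ordinal.

We obtain the scale from the way the decision maker reacts to mixing, and proceed in four steps.

First, we leave the form of the cost open. Suppose an outsider may offer trades that the decision maker accepts and may resolve part of her risk between trades. Theorem 1 shows that her preference is expected utility minus a concave cost exactly when these operations cannot ruin her with probability close to one. The lowest survival probability that the outsider can approach is itself a utility function. It defines a canonical complexity cost, and all other decompositions arise from it by convex transformations.

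Second, we ask that mixing two lotteries be harmless when they give probability at least one half to the same outcome. This axiom does not mention distances. Theorem 2 shows that it nevertheless produces a pseudometric $d$, and confines the canonical cost between $\frac12C_d$ and $C_d$.

Third, we ask that every lottery can be mixed harmlessly with some sure outcome. Our main result, Theorem 3, shows that this requirement, the majority axiom and continuity characterize CAEU with $\lambda\ge0$. Immunity to ruin is then implied. We assume no monotonicity, no certainty equivalents and no richness of the outcome space. The complexity-seeking case follows by reversing the preference.

Fourth, Theorem 4 determines all CAEU representations of a preference. When the outcome space is connected, $u$ and $\lambda d$ are identified up to a common unit and the origin of $u$.

### 1.1 Related Literature

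The closest paper is Principi (2026). The index $C_d$, the CAEU model, the affinity of $C_d$ on lotteries with a common majority outcome, and the reading of distances from 50-50 lotteries are all his. In his axiomatization, all sure outcomes are equally simple and serve as a common origin. In choice they have different and unknown values, so both the scale and the benchmark outcome of a lottery must be revealed in another way. Dong and Mononen (2026) give choice foundations for general costs that depend only on the list of probabilities. Their restriction excludes outcome dissimilarity, which is our subject.

A concave cost is the same thing as a criterion that is convex in probabilities. Such criteria arise when an unobserved action is taken before risk resolves (Kreps and Porteus, 1979; Machina, 1984). Existing foundations obtain the scale from further structure: a best outcome with an independence property (Maccheroni, 2002, for the concave case), two-stage lotteries (Ergin and Sarver, 2015), or time (Sarver, 2018). Theorem 1 uses only the static preference.

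Mathematically, Theorem 1 concerns the classical problem of concavifiability. Debreu (1976) proved that least concave utilities exist whenever concave ones do, and Kannai (1977) gave analytic conditions for concavifiability in Euclidean spaces. To our knowledge, the no-ruin condition and the resulting formula for the extremal utility are new. The manipulation process is taken from Green (1987), who related it to independence and quasiconvexity. We treat it as a gambling problem in the manner of Dubins and Savage (1965). Quah and Tang (2026) iterate weak improvements and convex hulls, without tracking probabilities, to test the weaker, ordinal property of convexity of preferences.

Finally, the lower bound in Theorem 2 is a version of the comparison between matchings and medians studied by Fekete and Meijer (2000).

## 2 Measuring complexity from choice

Let $X$ be a compact metric space of outcomes, and let $\Delta(X)$ be the set of Borel probability measures on $X$ with the weak topology. We write $[p,q]$ for the segment joining two lotteries, and $m_{xy}=\frac12\delta_x+\frac12\delta_y$. The only primitive is a preference $\succsim$ on $\Delta(X)$.

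**Definition 1.** A *complexity cost* is a continuous concave function $C:\Delta(X)\to\mathbb R$ that vanishes on degenerate lotteries. A *complexity representation* of $\succsim$ is a pair $(u,C)$, with $u$ continuous and $C$ a complexity cost, such that $\succsim$ is represented by the criterion

$$V(p)=\mathbb E_p[u]-C(p).$$

Concavity says that a mixture is at least as complex as its components are on average. It implies $C\ge0$. Since $u(x)=V(\delta_x)$, complexity representations correspond one-to-one to continuous convex functions that represent $\succsim$.

### 2.1 Axiomatic characterization

**Axiom 1.** $\succsim$ is complete and transitive, has closed upper and lower contour sets, and is not total indifference.

A *position* is a finite list $(\beta_i,p_i)_i$ of lotteries with positive weights summing to one. It describes a situation in which, with probability $\beta_i$, the decision maker holds $p_i$. An outsider has two kinds of move.

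- *Trade:* replace some $p_i$ by a lottery $q\succsim p_i$.
- *Disclosure:* if $p_i=\alpha q+(1-\alpha)r$ with $\alpha\in(0,1)$, replace $(\beta_i,p_i)$ by $(\alpha\beta_i,q)$ and $((1-\alpha)\beta_i,r)$.

A *plan from $p$* is a finite sequence of moves that starts from $(1,p)$. The probability that it *beats* $q$ is the total weight, in the final position, of the lotteries strictly preferred to $q$.

**Axiom 2 (No ruin).** If $p\succ q$, there is $\varepsilon>0$ such that every plan from $p$ beats $q$ with probability at least $\varepsilon$.

The outsider only gives information and makes acceptable offers. The axiom says that he cannot thereby make a strict loss almost certain.

Under Axiom 1 there is a worst lottery $w$. Define

$$V^*(p)=\inf\{\text{probability of beating } w:\ \text{plans from } p\}.$$

For an expected utility maximizer, $V^*(p)$ is the usual standard-gamble utility of $p$.

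**Theorem 1.** *Suppose $\succsim$ satisfies Axiom 1. The following are equivalent:*

1. *$\succsim$ satisfies Axiom 2.*
2. *$\succsim$ has a complexity representation.*
3. *$\succsim$ is represented by a real-valued function $p\mapsto\sup_{v\in\mathcal V}\mathbb E_p[v]$, for some set $\mathcal V$ of continuous functions on $X$.*

*In this case $V^*$ is a continuous convex representation with range $[0,1]$. The continuous convex representations are exactly the functions $\phi\circ V^*$ with $\phi$ continuous, strictly increasing and convex.*

Statement 3 is the hidden-action model of Machina (1984). The supremum need not be attained (Corrao, Fudenberg and Levine, 2023). Quasiconvexity cannot replace Axiom 2, because straight but nonparallel indifference curves admit no convex representation (Reny, 2013).

We call

$$u^*(x)=V^*(\delta_x),\qquad C^*(p)=\mathbb E_p[u^*]-V^*(p)$$

the *canonical* representation. Any other complexity representation has $u=\phi\circ u^*$ and, by Jensen's inequality,

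$$C(p)\ge\phi(\mathbb E_p[u^*])-\phi(V^*(p)).$$

Thus $u^*$ is the most risk-averse utility compatible with behavior, and a lottery with $C^*(p)>0$ is costly in every representation. For the risk-neutral decision maker of the introduction, $C^*=0$.

### 2.2 Comparison with alternative approaches

Entropy and nondecreasing costs of support size are concave, but they are not weakly continuous on a continuum of outcomes. Selecting the least convex criterion still recovers them on their own domain.

**Proposition 1.** *Let $X$ be any set and let $u:X\to\mathbb R$ be onto. Let $C$ be a concave function on the finitely supported lotteries that depends only on the list of positive probabilities, and let $V(p)=\mathbb E_p[u]-C(p)$. Every convex function that represents the same preference as $V$ is a strictly increasing convex transformation of $V$.*

Theorem 4 will give the same conclusion for CAEU, outside the exceptional case described there. One principle therefore identifies the cost in all three theories.

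## 3 A choice foundation for the distance-based model

From now on $d$ denotes a continuous pseudometric on $X$, so distinct outcomes may be at distance zero. A *$d$-median* of $p$ is an outcome that attains the minimum in $C_d(p)$. A *CAEU representation* is a pair $(u,d)$ such that $(u,C_d)$ is a complexity representation. This absorbs $\lambda\ge0$ into $d$, and expected utility is the case $d=0$.

### 3.1 Neutral mixtures

**Definition 2.** A nonempty closed convex set $F\subseteq\Delta(X)$ is *neutral* if, for all $p,q\in F$, all $p',q'\in\Delta(X)$ and all $\alpha\in(0,1)$,

$$p\succsim p'\ \text{ and }\ q\succsim q'\quad\Longrightarrow\quad\alpha p+(1-\alpha)q\succsim\alpha p'+(1-\alpha)q',$$

with strict preference whenever, in addition, $p\succ p'$.

Neutrality of all of $\Delta(X)$ is the independence axiom. Neutrality of $F$ imposes it only when the two better lotteries lie in $F$. If mixing inside $F$ adds no complexity, then mixing worse lotteries cannot do better.

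**Example 1.** Let $X=[0,100]$, $u(x)=x$ and $d(x,y)=|x-y|/2$. The lottery $q=\frac12\delta_{50}+\frac12\delta_{90}$ is indifferent to $\delta_{60}$. The even mixture of $\delta_{50}$ with $q$ is worth $55$, whereas its even mixture with $\delta_{60}$ is worth $52.5$. Independence fails, and it fails in favor of the mixture whose components share the outcome $50$.

**Proposition 2.** *Under Axioms 1 and 2, a nonempty closed convex set is neutral if and only if $V^*$ is affine on it.*

### 3.2 Majority outcomes and distance

The *majority set* of an outcome $x$ is

$$M_x=\{p:p(\{x\})\ge\tfrac12\}=\{\tfrac12q+\tfrac12\delta_x:q\in\Delta(X)\}.$$

**Axiom 3 (Majority neutrality).** Every majority set is neutral.

If one outcome accounts for at least half of each of two lotteries, it also accounts for half of their mixture. The axiom says that such mixing creates no additional difficulty.

The space $(X,d)$ is *hyperconvex* (Aronszajn and Panitchpakdi, 1956) if, whenever $f(y)+f(z)\ge d(y,z)$ for all $y,z$, some $x\in X$ satisfies $d(x,\cdot)\le f$. Examples are intervals with $d(x,y)=|g(x)-g(y)|$ for continuous $g$, compact metric trees, and boxes with the sup norm.

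**Theorem 2.** *Suppose $\succsim$ satisfies Axiom 1. The following are equivalent:*

1. *$\succsim$ satisfies Axioms 2 and 3.*
2. *$\succsim$ has a complexity representation $(u,C)$ such that, for some continuous pseudometric $d$, $C=C_d$ on every majority set.*

*The representation in statement 2 can be taken to be the canonical one. For any representation as in statement 2,*

$$\tfrac12C_d(p)\le C(p)\le C_d(p)\qquad\text{for all }p\in\Delta(X),$$

*and $C=C_d$ if $(X,d)$ is hyperconvex.*

The axiom singles out only the majority lotteries, yet it determines the complexity of every lottery within a factor of two. The factor cannot be improved.

**Example 2.** Let $X$ have $n\ge3$ elements, let $d$ be the discrete metric, and take $u=0$ and $C=\min\{C_d,\frac12\}$. Then $C=C_d$ on majority sets. At the uniform lottery, $C=\frac12$ and $C_d=1-\frac1n$. Each majority set meets every indifference class, so $C$ is proportional to $C^*$ by Proposition 2.

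### 3.3 Characterization of CAEU

Call $x$ a *proxy* for $p$ if the segment $[p,\delta_x]$ is neutral. Diluting a lottery with its proxy is harmless in the sense of Definition 2, as one would expect if the decision maker already thinks of $p$ as a noisy version of $x$.

**Axiom 4 (Summarizability).** Every lottery has a proxy.

**Theorem 3.** *Let $\succsim$ be a binary relation on $\Delta(X)$ that is not total indifference. The following are equivalent:*

1. *$\succsim$ satisfies Axioms 1, 3 and 4.*
2. *There are a continuous $u:X\to\mathbb R$ and a continuous pseudometric $d$ such that $\succsim$ is represented by*

$$V(p)=\mathbb E_p[u]-\min_{x\in X}\int d(x,y)\,\mathrm dp(y).$$

*In this case the canonical representation is a CAEU representation, and its $d$-medians are exactly the proxies.*

A preference is CAEU with $\lambda\le0$ if and only if its reverse satisfies the same axioms. The preference in Example 2 shows that Axiom 4 cannot be dropped.

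Axiom 2 does not appear in the theorem. Deriving it is the main step of the proof.

**Proposition 3.** *Suppose $\succsim$ satisfies Axioms 1 and 3. Then it satisfies Axiom 2 if either (a) Axiom 4 holds, or (b) $X$ is connected and some degenerate lottery is a worst lottery.*

Each neutral set carries an expected-utility scale, and these scales agree wherever their ranges overlap. The difficulty is that the ranges may only touch. We then join the scales with a kink and show that a large enough kink makes the criterion convex.

Condition (b) holds for monetary lotteries under first-order stochastic dominance. In that setting, continuity and majority neutrality alone yield the conclusions of Theorem 2. A slightly stronger axiom yields an exact formula.

**Corollary 1.** *Let $X=[a,b]$ and suppose Axiom 1 holds. The set $N_x$ of lotteries with median $x$ is neutral for every $x$ if and only if $\succsim$ has a CAEU representation with $d(x,y)=|g(x)-g(y)|$, where $g$ is continuous and nondecreasing.*

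### 3.4 Cardinal uniqueness

A CAEU criterion determines its parameters through

$$u(x)=V(\delta_x),\qquad d(x,y)=u(x)+u(y)-2V(m_{xy}).$$

The question is whether the preference determines the criterion. With two outcomes it need not. If $u(x)=0$ and $u(y)=1$, every $d(x,y)\in[0,1)$ gives the same preference. The next definition isolates what goes wrong.

A set of lotteries *straddles* $r$ if it contains $p$ and $q$ with $p\succ r\succ q$. The preference is *split at $r$* if $r$ is neither best nor worst, no majority set straddles $r$, and every $p$ has a proxy $x$ such that $[p,\delta_x]$ does not straddle $r$.

**Theorem 4.** *Suppose $\succsim$ satisfies Axioms 1, 3 and 4.*

1. *If $\succsim$ is not split and $(u,d)$ is a CAEU representation, then the CAEU representations are exactly the pairs $(\kappa u+\beta,\kappa d)$ with $\kappa>0$ and $\beta\in\mathbb R$. Moreover, $d(x,y)=0$ if and only if $[\delta_x,\delta_y]$ is neutral.*
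2. *If $\succsim$ is split at $r$, then the CAEU criteria are exactly the positive affine transformations of*
$$V^*+k\max\{V^*-V^*(r),0\},\qquad k\ge0.$$
*For $k>0$, $d(x,y)=0$ if and only if $[\delta_x,\delta_y]$ is neutral and does not straddle $r$.*
3. *If $\succsim$ is split at $r$, then $X$ is the union of two disjoint nonempty closed sets such that $m_{xy}\sim r$ whenever $x$ and $y$ lie in different sets.*
4. *If $X$ is connected, then $\succsim$ is not split. If also $d\neq0$, then $\succsim$ has no representation of the form $\mathbb E_p[u']+C_{d'}(p)$.*

On a connected outcome space, choice thus reveals the utility, the distance and the sign of the attitude toward complexity. On a finite space with at least three outcomes, uniqueness can fail only if distinct 50-50 lotteries are exactly indifferent. Statements 1 and 2 also say precisely when $d$ can be taken to be a metric.

Principi's setting is a special case. Read "simpler" as "preferred", so that the degenerate lotteries are exactly the best ones. Then $u$ is constant, $d$ is a metric and the preference is not split. Theorems 3 and 4 reduce to a new axiomatization of his index and to his uniqueness result.

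## 4 Final remarks and future research

**Testing.** A violation of Axiom 3 involves four lotteries and two mixtures. Axiom 4 is harder to refute, since every candidate proxy must be ruled out. If an experiment uses only a closed subset of the outcomes, the proxy may lie outside that subset. Axioms 2 and 3 survive the restriction, so Theorem 2 still applies. An exact ordinal description of the restrictions of CAEU to a subset of outcomes would be useful.

**Scope.** Axiom 2 quantifies over plans of every length and has the character of an Archimedean condition. Axiom 1 excludes costs that jump when nearby outcomes merge. For such costs we have given only the identification result in Proposition 1, and not an axiomatization.

## Appendix

We use five standard facts.

- **(F1)** Under Axiom 1, $\succsim$ has a continuous representation $U$ with range $[0,1]$ (Debreu, 1964). We call $U(p)$ the *level* of $p$.
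- **(F2)** A continuous weak order on a convex set of lotteries that satisfies independence has an affine representation (Herstein and Milnor, 1953).
- **(F3)** Finitely supported lotteries are dense in $\Delta(X)$. Hence a continuous affine function $A$ satisfies $A(p)=\int A(\delta_y)\,\mathrm dp(y)$.
- **(F4)** A continuous convex function on $\Delta(X)$ is the supremum of the functions $p\mapsto\mathbb E_p[v]$ that lie below it, with $v$ continuous.
- **(F5)** A continuous function $g$ on an interval is convex if each interior point $\tau$ satisfies $2g(\tau)\le g(\tau-h)+g(\tau+h)$ for all small $h>0$. Indeed, if $g$ exceeded one of its chords, the leftmost maximizer of the difference would violate the inequality.

Throughout, $w$ is a worst lottery and $b$ is a best one.

### A Proofs of Section 2

Call $W$ *monotone* if $p\succsim q$ implies $W(p)\ge W(q)$. If $W$ is monotone and convex, each move weakly raises $\sum_i\beta_iW(p_i)$. So the final position of a plan from $p$ satisfies

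$$W(p)\le\sum_i\beta_iW(p_i).\tag{1}$$

In particular,

$$W\text{ monotone and convex},\quad W(w)=0,\quad W\le1\qquad\Longrightarrow\qquad W\le V^*.\tag{2}$$

**Proof of Theorem 1: the equivalence.** Statement 2 implies statement 3 by (F4).

Assume statement 3, and let $V$ be the convex representation it provides. Let $p\succ q$, and let a plan from $p$ beat $q$ with probability $\pi$. By (1), $V(p)\le(1-\pi)V(q)+\pi V(b)$. So Axiom 2 holds with $\varepsilon=(V(p)-V(q))/(V(b)-V(q))$.

Now assume Axiom 2. The function $V^*$ is monotone: if $q\succsim p$, a trade followed by a plan from $q$ is a plan from $p$. It is convex: from $\alpha p+(1-\alpha)q$, one can disclose and then follow any plans from $p$ and from $q$. Also $V^*(w)=0$ and $V^*\le1$, and Axiom 2 gives $V^*(p)>0$ for $p\succ w$.

If $p\succ q\succ w$, continuity gives $\alpha\in(0,1)$ with $q\sim\alpha p+(1-\alpha)w$. Then $V^*(q)\le\alpha V^*(p)<V^*(p)$. Hence $V^*$ represents $\succsim$, and $V^*=\chi\circ U$ with $\chi$ strictly increasing.

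It remains to prove continuity. The function $g(\alpha)=V^*(\alpha b+(1-\alpha)w)$ is convex and satisfies $0\le g(\alpha)\le\alpha V^*(b)$. It is therefore continuous on $[0,1)$. The lotteries $\alpha b+(1-\alpha)w$ with $\alpha<1$ attain exactly the levels in $[0,1)$. So $\chi([0,1))=g([0,1))$ is an interval, and $\chi$ is continuous on $[0,1)$.

Let $\ell=\lim_{t\uparrow1}\chi(t)\in(0,1]$ and $W=\min\{V^*,\ell\}/\ell$. Then $W$ is a continuous representation. The lotteries that are not best form a convex set, which is dense because one can mix with $w$. On this set $W=V^*/\ell$ is convex, so $W$ is convex everywhere. By (2), $W\le V^*$, which forces $\ell=1$. Thus $V^*=W$ is a continuous convex representation with range $[0,1]$, and statement 2 holds. ∎

**Lemma 1.** *Assume Axioms 1 and 2. Let $0\le s<t\le1$, and let $\psi:[s,t]\to[s,t]$ be a continuous increasing bijection. If $\psi\circ V^*$ is convex on every segment on which $s<V^*<t$, then $\psi(\tau)\le\tau$ for all $\tau\in[s,t]$.*

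*Proof.* Let $W=\max\{V^*,\psi\circ V^*\}$ where $s\le V^*\le t$, and $W=V^*$ elsewhere. Then $W$ is continuous and monotone, $W(w)=0$, and $V^*\le W\le1$.

Take an interior point $p$ of a segment. If $s<V^*(p)<t$, then near $p$ the restriction of $W$ to the segment is a maximum of two convex functions. Otherwise $W(p)=V^*(p)$, while $W\ge V^*$ everywhere and $V^*$ is convex. In both cases the inequality in (F5) holds at $p$. So $W$ is convex, and (2) gives $W\le V^*$. ∎

**Proof of Theorem 1: the set of representations.** If $\phi$ is continuous, strictly increasing and convex, then $\phi\circ V^*$ is a continuous convex representation. Conversely, any continuous convex representation equals $\phi\circ V^*$ for a continuous strictly increasing $\phi$. Given $s<t$, apply Lemma 1 to the positive affine transformation of $\phi$ that fixes $s$ and $t$. It shows that $\phi$ lies below its chord on $[s,t]$. So $\phi$ is convex. ∎

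**Proof of Proposition 1.** The range of $V$ is $\mathbb R$. Let $\phi\circ V$ be convex, with $\phi$ strictly increasing. For distinct $x,x'$, let $h(s)=C((\frac12+s)\delta_x+(\frac12-s)\delta_{x'})$. This function does not depend on $x,x'$. It is concave on $(-\frac12,\frac12)$, and hence Lipschitz near $0$.

Choose $x_n,x_n'$ with $u(x_n)=n$ and $u(x_n')=-n$. For $|\tau|<n$, let

$$p_n(\tau)=\Big(\frac12+\frac{\tau}{2n}\Big)\delta_{x_n}+\Big(\frac12-\frac{\tau}{2n}\Big)\delta_{x_n'},\qquad\text{so that}\qquad V(p_n(\tau))=\tau-h\Big(\frac{\tau}{2n}\Big).$$

On any bounded open interval, the last expression is continuous and strictly increasing in $\tau$ for large $n$, and it converges to $\tau-h(0)$. Its composition with $\phi$ is convex, hence continuous. It follows that $\phi$ is continuous on $\mathbb R$. Letting $n\to\infty$ shows that $\tau\mapsto\phi(\tau-h(0))$ is convex. ∎

### B Neutral sets

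For a neutral set $F$, let $I_F=U(F)$, which is a compact interval. Call $F$ a *ruler* if $I_F$ is not a single point.

**Lemma 2.** *Assume Axiom 1. For each ruler $F$ there is a continuous strictly increasing $\psi_F:I_F\to\mathbb R$ such that $\psi_F\circ U$ is affine on $F$. For $s,t\in I_F$ and $\alpha\in(0,1)$,*

$$\psi_F^{-1}\big(\alpha\psi_F(s)+(1-\alpha)\psi_F(t)\big)=\max\{U(\alpha p+(1-\alpha)q):U(p)\le s,\ U(q)\le t\}.\tag{3}$$

*Consequently:*

*(i) $\psi_F\circ U$ is convex on every segment whose levels lie in $I_F$;*

*(ii) for any two rulers $F$ and $G$, $\psi_F$ is a positive affine transformation of $\psi_G$ on $I_F\cap I_G$.*

*Proof.* Taking $q'=q$ and $p'\in F$ in Definition 2 shows that independence holds on $F$. By (F2), there is a strictly increasing $\psi_F$ such that $\psi_F\circ U$ is affine on $F$. Its image is an interval, so $\psi_F$ is continuous.

By neutrality, the maximum in (3) is attained at any $p,q\in F$ with levels $s$ and $t$. This proves (3), and (i) follows. The right side of (3) does not depend on $F$. So $\psi_F\circ\psi_G^{-1}$ preserves convex combinations, which is (ii). ∎

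**Lemma 3.** *If a convex representation $V$ is affine on a nonempty closed convex set $F$, then $F$ is neutral.*

*Proof.* With the notation of Definition 2,

$$V(\alpha p+(1-\alpha)q)=\alpha V(p)+(1-\alpha)V(q)\ge\alpha V(p')+(1-\alpha)V(q')\ge V(\alpha p'+(1-\alpha)q').$$

The first inequality is strict if $p\succ p'$. ∎

**Proof of Proposition 2.** One direction is Lemma 3. For the other, take $U=V^*$ and let $F$ be neutral. If $F$ is not a ruler, $V^*$ is constant on it. Otherwise write $I_F=[s,t]$ and normalize $\psi_F$ to fix $s$ and $t$. Lemmas 1 and 2(i) give $\psi_F(\tau)\le\tau$.

Choose $p,q\in F$ with levels $s$ and $t$. On $[p,q]$ the function $\psi_F\circ V^*$ is affine, $V^*$ is convex, and the two agree at the endpoints. So $V^*\le\psi_F\circ V^*$ on this segment, which meets every level in $[s,t]$. Hence $\psi_F$ is the identity, and $V^*$ is affine on $F$. ∎

### C Proof of Theorem 2

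For a continuous pseudometric $d$, the index $C_d$ is a complexity cost. It has two properties noted by Principi (2026, Appendix A):

$$C_d\text{ is affine on each }M_x,\text{ and on }[p,\delta_x]\text{ whenever }x\text{ is a }d\text{-median of }p.\tag{4}$$

For the first, the inequality $d(z,y)+d(z,x)\ge d(x,y)$ shows that $x$ is a $d$-median of $\frac12p+\frac12\delta_x$ for every $p$. For the second, $x$ minimizes expected distance under both $p$ and $\delta_x$, and hence under their mixtures.

**Lemma 4.** *Let $(u,C)$ be a complexity representation whose criterion $V$ is affine on every majority set. Set $d(x,y)=2C(m_{xy})$. Then $d$ is a continuous pseudometric and $C\le C_d$. If $V$ is affine on $[p,\delta_x]$, then $C(p)=\int d(x,y)\,\mathrm dp(y)=C_d(p)$.*

*Proof.* The function $d$ is continuous, symmetric, nonnegative and zero on the diagonal. The map $p\mapsto C(\frac12p+\frac12\delta_x)$ is continuous and affine. By concavity of $C$ and (F3),

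$$C(p)\le2C(\tfrac12p+\tfrac12\delta_x)=\int d(x,y)\,\mathrm dp(y).$$

Taking $p=m_{yz}$ gives $d(y,z)\le d(x,y)+d(x,z)$. Minimizing over $x$ gives $C\le C_d$. If $V$ is affine on $[p,\delta_x]$, the displayed inequality is an equality, and the last claim follows. ∎

**Proof of Theorem 2.** Assume statement 1. By Proposition 2, $V^*$ is affine on every majority set. If $p\in M_x$, then $[p,\delta_x]\subseteq M_x$. So Lemma 4 gives statement 2 for the canonical representation. Conversely, statement 2 gives Axiom 2 by Theorem 1, and Axiom 3 by (4) and Lemma 3.

Let $(u,C)$ and $d$ be as in statement 2. Then $2C(m_{xy})=d(x,y)$, so $C\le C_d$ by Lemma 4. By (F4), $C(p)$ is the infimum of $\mathbb E_p[f]$ over the continuous $f$ that satisfy $\mathbb E_q[f]\ge C(q)$ for all $q$. Taking $q=m_{yz}$ shows that each such $f$ satisfies $f(y)+f(z)\ge d(y,z)$. Therefore

$$2\,\mathbb E_p[f]\ge\iint d(y,z)\,\mathrm dp(y)\,\mathrm dp(z)\ge C_d(p),$$

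and $C\ge\frac12C_d$. If $(X,d)$ is hyperconvex, each such $f$ dominates some $d(x,\cdot)$. Then $\mathbb E_p[f]\ge C_d(p)$, and so $C=C_d$. ∎

### D Proofs of Section 3.3

Under Axiom 3, taking $p=q=\delta_z$ in Definition 2 has two consequences. The lower contour set of $\delta_z$ is convex, and

$$\tfrac12w+\tfrac12\delta_z\precsim\delta_z,\quad\text{strictly if }w\prec\delta_z.\tag{5}$$

Let $y$ maximize $z\mapsto U(\delta_z)$. The lower contour set of $\delta_y$ is closed and convex and contains all degenerate lotteries. By (F3), $\delta_y$ is a best lottery. By (5), $M_y$ is a ruler, with $U(M_y)=[c,1]$ for some $c<1$. We keep this notation for $y$ and $c$ in the proofs of Proposition 3 and Theorem 4.

**Lemma 5.** *Assume Axioms 1 and 3. Suppose $r\succ w$ and no majority set straddles $r$. Let $X^+=\{z:\delta_z\succ r\}$ and $X^-=X\setminus X^+$. Then every lottery in $M_z$ is weakly better than $r$ if $z\in X^+$, and weakly worse than $r$ if $z\in X^-$. Both sets are closed, and $m_{zz'}\sim r$ for all $z\in X^+$ and $z'\in X^-$.*

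*Proof.* If $z\in X^+$, then $M_z$ contains $\delta_z\succ r$. If $z\in X^-$, then $M_z$ contains $\frac12w+\frac12\delta_z$, which is strictly worse than $r$ by (5). Since $M_z$ does not straddle $r$, the first claim follows.

Hence $X^+=\{z:\frac12w+\frac12\delta_z\succsim r\}$ and $X^-=\{z:r\succsim\delta_z\}$, and both are closed. Finally, $m_{zz'}\in M_z\cap M_{z'}$. ∎

**Proof of Proposition 3.** By Theorem 1, it suffices to construct a continuous convex representation.

*Step 1: joining scales.* Call a continuous strictly increasing function $\psi$ on a compact interval $J\subseteq[0,1]$ a *scale* if:

- (S1) for every ruler $G$, $\psi$ is a positive affine transformation of $\psi_G$ on $J\cap I_G$;
- (S2) every point of $J$ has a neighborhood in $J$ that lies in $I_G$ for some ruler $G$.

By Lemma 2(ii), $\psi_F$ is a scale on $I_F$. Suppose $\psi$ is a scale on $J$, and $J\cap I_F$ has more than one point. Rescale $\psi_F$ to agree with $\psi$ on this overlap. The combined function is a scale on $J\cup I_F$. Indeed, (S2) holds because the overlap is nondegenerate. For (S1), the interval $I_G\cap(J\cup I_F)$ lies in $J$, or lies in $I_F$, or contains the overlap. In the last case the two affine transformations coincide.

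If $\psi$ is a scale on $J$, then $\psi\circ U$ is convex on every segment whose levels lie in $J$. This follows from (S1), (S2), Lemma 2(i) and (F5). In particular, a scale on $[0,1]$ completes the proof.

*Step 2: covering the levels.* If $c=0$, then $\psi_{M_y}$ is a scale on $[0,1]$. So assume $c>0$. Under (a), let $x$ be a proxy for $w$. Under (b), choose $x$ with $\delta_x$ worst. Let $c'=\max U(M_x)$. Since $m_{xy}\in M_x\cap M_y$, we have $c\le c'$.

The interval $[0,c']$ carries a scale. If $\delta_x\sim w$, it is the range of the ruler $M_x$. Otherwise $[w,\delta_x]$ is a ruler with range $[0,U(\delta_x)]$. Half of this segment lies in $M_x$ and has a nondegenerate range, so Step 1 joins the two rulers.

If $c<c'$, join this scale with that of $M_y$. If $c=c'$ and some ruler has $c$ in the interior of its range, join that ruler first and then $M_y$. In both cases we obtain a scale on $[0,1]$.

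*Step 3: the remaining case.* Suppose that $0<c=c'<1$ and that no neutral set straddles a lottery $r$ of level $c$. Lemma 5 gives closed sets $X^+\ni y$ and $X^-\ni x$ that partition $X$. This is impossible under (b), so Axiom 4 holds.

Let $\psi$ equal the scale on $[0,c]$ and $\psi_{M_y}$ on $[c,1]$, both normalized to vanish at $c$. Then $W=\psi\circ U$ is a continuous representation. It is affine on every neutral set, since each lies on one side of $c$. The set $L=\{W\le0\}$ is convex by (3) with $F=M_y$ and $s=t=c$. By Step 1, $W$ is convex on $L$. Define

$$v_z(p)=2W(\tfrac12p+\tfrac12\delta_z)-W(\delta_z),\qquad V^\pm(p)=\max_{z\in X^\pm}v_z(p).$$

The function $v_z(p)$ is affine in $p$ and jointly continuous. So $V^+$ and $V^-$ are continuous and convex. We claim that

$$V^+=W\ \text{ outside }L,\qquad V^+\le0\ \text{ on }L,\qquad V^-=W\ \text{ on }L.\tag{6}$$

For $z\in X^+$, apply (3) with $F=M_y$, $s=\max\{U(p),c\}$ and $t=U(\delta_z)$. This gives $v_z(p)\le\max\{W(p),0\}$. For $z\in X^-$ and $p\in L$, convexity of $W$ on $L$ gives $v_z(p)\le W(p)$.

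Now let $z$ be a proxy for $p$. Then $v_z(p)=W(p)$, and $[p,\delta_z]$ does not straddle $r$. If $W(p)>0$, the midpoint of this segment lies in $M_z$ and has $W>0$, so $z\in X^+$ by Lemma 5. If $W(p)<0$, then $W(\delta_z)\le0$, so $z\in X^-$. This proves (6), except for the last equality at points where $W=0$. Such a point is a limit of its mixtures with $w$, at which $W<0$, so the equality follows by continuity.

*Step 4: choosing the kink.* Let

$$\eta=\min_{z\in X^+}W(\delta_z),\qquad B=\max\{|v_z(p)|:z\in X^-,\ p\in\Delta(X)\},\qquad K=B/\eta.$$

Here $\eta>0$ because $X^+$ is compact, and $B>0$ because $V^-(w)<0$. For $z\in X^+$ we have $v_z(\delta_z)=W(\delta_z)\ge\eta$. Since $W(m_{xz})=0$ by Lemma 5, we also have $v_z(\delta_x)=-W(\delta_z)\le-\eta$.

Suppose $W(p)>0$. Set $\theta=W(p)/\eta$ and $q=(p+\theta\delta_x)/(1+\theta)$. For every $z\in X^+$,

$$(1+\theta)v_z(q)\le W(p)-\theta\eta=0.$$

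By (6), $q\in L$ and $V^-(q)\le0$. So every $z\in X^-$ satisfies $v_z(p)\le-\theta v_z(\delta_x)\le\theta B$. That is, $V^-(p)\le KW(p)=KV^+(p)$.

Suppose $W(p)<0$, and fix $z\in X^+$. For $0\le\theta<|W(p)|/B$, set $q_\theta=(p+\theta\delta_z)/(1+\theta)$. Then

$$(1+\theta)V^-(q_\theta)\le W(p)+\theta B<0.$$

By (6), $W(q_\theta)\ne0$ for all these $\theta$. Since $W(q_0)<0$, continuity gives $W(q_\theta)<0$. Hence $v_z(q_\theta)\le0$, which gives $v_z(p)\le-\theta\eta$. Letting $\theta\uparrow|W(p)|/B$ and maximizing over $z$ gives $KV^+(p)\le W(p)=V^-(p)$. The same inequality holds when $W(p)=0$, by (6).

Therefore $\max\{V^-,KV^+\}$ equals $W$ on $L$ and $KW$ outside $L$. It is a continuous convex representation. ∎

**Proof of Theorem 3.** Under statement 2, $V$ is continuous and convex, so Axiom 1 holds. Axioms 3 and 4 follow from (4) and Lemma 3, and every $d$-median is a proxy.

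Under statement 1, Axiom 2 holds by Proposition 3. By Proposition 2, $V^*$ is affine on every majority set, and on $[p,\delta_x]$ whenever $x$ is a proxy for $p$. Lemma 4 then gives $C^*=C_d$, and shows that every proxy is a $d$-median. ∎

**Proof of Corollary 1.** The set $N_x$ is closed and convex and contains $M_x$. Every lottery has a median. So neutrality of all the sets $N_x$ implies Axioms 3 and 4, and it makes every median a proxy. Take the canonical $(u,d)$ from Theorem 3. If $y\le x\le z$, then $m_{yz}\in N_x$, so $x$ is a $d$-median of $m_{yz}$. This means that $d(y,z)=d(y,x)+d(x,z)$. Hence $g=d(a,\cdot)$ is continuous and nondecreasing, and $d(x,z)=g(z)-g(x)$ for $x\le z$.

Conversely, suppose $d$ has the stated form and $p\in N_x$. Then $g(x)$ is a median of the distribution of $g$ under $p$, so it minimizes mean absolute deviation. Thus $x$ is a $d$-median of every lottery in $N_x$. So $V$ is affine on $N_x$, and Lemma 3 applies. ∎

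### E Proof of Theorem 4

Take $U=V^*$, which is a CAEU criterion by Theorem 3. Let $V$ be any CAEU criterion, with pseudometric $d$. By Theorem 1, $V=\phi\circ V^*$ with $\phi$ convex. If $V$ is affine on a nonempty closed convex set $F$, then so is $V^*$, by Lemma 3 and Proposition 2. Hence $\phi$ is affine on $V^*(F)$.

Let $x$ be a $d$-median of $w$. By (4), $\phi$ is affine on the ranges of $[w,\delta_x]$, $M_x$ and $M_y$. The first range is either $\{0\}$ and contained in the second, or overlaps the second in a nondegenerate interval. So $\phi$ is affine on their union. That union contains $0$ and $V^*(m_{xy})\ge c$, while the third range is $[c,1]$. Up to a positive affine transformation, therefore,

$$\phi(t)=t+k\max\{t-c,0\}\qquad\text{for some }k\ge0.\tag{7}$$

*Statements 1 and 2.* Suppose $\phi$ is not affine. Then $0<c<1$, and no segment on which $V$ is affine straddles the level $c$. By (4), neither the majority sets nor the segments from lotteries to their $d$-medians straddle it. So $\succsim$ is split at a lottery of level $c$. This proves the uniqueness claim in statement 1. Conversely, every pair $(\kappa u+\beta,\kappa d)$ is clearly a representation.

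Suppose $\succsim$ is split at $r$, and let $V_k=V^*+k\max\{V^*-V^*(r),0\}$ for $k\ge0$. This is a continuous convex representation, and it is affine on every neutral set that does not straddle $r$. By Lemma 4, it is a CAEU criterion. Applying (7) to $V_1$ shows that $V^*(r)=c$. So (7) also shows that there are no other CAEU criteria.

For any CAEU criterion $V$, $d(z,z')=0$ if and only if $V$ is affine on $[\delta_z,\delta_{z'}]$, because $C_d$ is concave and vanishes at the endpoints. For $V^*$, this means that the segment is neutral. For $V_k$ with $k>0$, it means that the segment is neutral and does not straddle $r$.

*Statement 3.* Apply Lemma 5. The set $X^+$ contains $y$. The set $X^-$ contains any proxy $x$ for $w$ such that $[w,\delta_x]$ does not straddle $r$.

*Statement 4.* The first claim follows from statement 3. Suppose $V'(p)=\mathbb E_p[u']+C_{d'}(p)$ represents $\succsim$, and write $V'=\chi\circ V^*$. Since $V'$ is continuous and concave, some $\delta_x$ is worst. Both $V'$ and $V^*$ are affine on majority sets, so $\chi$ is affine on each $V^*(M_z)$. In particular, it is affine on $V^*(M_x)\supseteq[0,c]$ and on $[c,1]$.

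If $\chi$ were not affine, then $c>0$ and no majority set would straddle the level $c$. Lemma 5 would then separate $x$ from $y$ by a partition of $X$ into closed sets, contradicting connectedness. So $\chi$ is affine, and $V^*$ is both convex and concave. Hence $C^*=0$, and $d=0$ by statement 1. ∎
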